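\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gen}{{\bf gen}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\U}{{\rm U}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\M}{{\rm M}}
\newcommand{\Nrd}{{\rm Nrd}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Groups of type $C_n$ with the same maximal tori]
{Groups of type $C_n$ with the same maximal tori over all field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

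\begin{abstract}
We show that a simply connected group of type $C_n$ need not be determined by its maximal tori, even when these are known over every extension of the base field. For each even $n\ge 12$ we construct two non-isomorphic groups that cannot be distinguished in this way. Such pairs exist over $\Q(x,y)$, and over a rational function field over any field of characteristic $\ne 2$. For odd $n$ there are no such pairs. The examples come from an operation on hermitian forms over a biquaternion algebra that preserves all maximal tori of the isometry group.
\end{abstract}

\maketitle

All fields in this paper have characteristic different from $2$. Let $G$ be an absolutely almost simple algebraic group over a field $K$. We say that a $K$-form $G'$ of $G$ has the same maximal tori as $G$ over an extension $F/K$ if the maximal $F$-tori of $G_F$ and those of $G'_F$ represent the same $F$-isomorphism classes.

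\begin{definition}\cite[Def. 6.1]{CRR15}
The genus $\gen_K(G)$ consists of the $K$-isomorphism classes of those $K$-forms of $G$ which have the same maximal tori as $G$ over $K$.
\end{definition}

The genus can be infinite. This was shown in \cite{Me14} and \cite{Ti16} for inner forms of type $A_{p-1}$, in \cite{BGL16} for type $G_2$, and in \cite{Ti23} for outer forms of type $A_2$. These constructions enlarge the base field until all the tori defined over it can be embedded, so they give no control over the tori that appear after a further extension. Merkurjev proposed a finer invariant which takes these tori into account (see \cite[\S 6]{CRR15} and \cite[\S 8]{RR20}).

\begin{definition}
The motivic genus $\gen_m(G)$ consists of the $K$-isomorphism classes of those $K$-forms of $G$ which have the same maximal tori as $G$ over every field extension of $K$.
\end{definition}

For $G={\rm SL}_{1,D}$, Amitsur's theorem shows that $\gen_m(G)$ is finite, and that it is trivial (reduced to one element) if $D$ has exponent $2$. It is trivial in type $B_n$ by a theorem of Izhboldin \cite{Iz98}. The problem of determining it in other types is raised in \cite[\S 6]{CRR15}.

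Several facts suggest that the motivic genus should be trivial in type $C_n$, where the center of the simply connected group has order $2$. For simply connected groups with center of order at most $2$, the ordinary genus is conjectured to be trivial over $k(x)$, where $k$ is a number field \cite[\S 8]{RR20}. It is known to be trivial over $k(x_1,\dots,x_m)$ for those of them that are defined over $k$ \cite[Cor. 1.4]{CRR24}. In type $G_2$, adjoining six variables to a finitely generated base field of characteristic $\ne 2,3$ makes the genus trivial \cite[Th. 1.6]{CRR24}.

In this paper we prove that the motivic genus can be non-trivial in type $C_n$ for every even $n\ge 12$, already over $\Q(x,y)$. Thus the conjecture just mentioned does not extend to two variables, and the failure cannot be repaired by adjoining further variables. We also show that the motivic genus is trivial for odd $n$. The precise statement is Corollary \ref{c:main}.

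The groups are easy to write down. Let $D$ be a central simple algebra of degree $4$ with a symplectic involution. Each symmetric element $u\in D$ satisfies a canonical quadratic equation over the center; let $\bar u$ be the other root. We prove that the isometry groups of the hermitian forms
$$
\la u_1,\dots,u_r\ra\quad\text{and}\quad \la \bar u_1,\dots,\bar u_r\ra
$$
always have the same maximal tori over all extensions (Theorem \ref{t:tori}). For $r\le 5$ the two groups are isomorphic, but for $r\ge 6$ they need not be.

Non-similar quadratic forms with the same Witt indices over all extensions are known in even dimension (see \cite{Iz98}), and related examples of algebras with involution are given in \cite{QT18}. Those results concern isotropy, whereas here anisotropic tori have to be embedded as well. Our proof views a hermitian space as a module over the cover defined by the Pfaffian characteristic polynomial of a self-adjoint operator. This point of view is used for Higgs bundles by Hitchin and Schaposnik \cite{HS14}. We combine it with the theorem of Raghunathan and Ramanathan \cite{RR84}, which is applied to the genus problem in a different way in \cite{CRR24}.

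We do not settle the finiteness of the motivic genus, nor the conjectured finiteness of the genus over finitely generated fields (see \cite{Ra26} for recent progress). The cases $n=4,6,8,10$ of our question also remain open.

We use the following notation. Quadratic and hermitian forms are non-degenerate, $\HH$ is the hyperbolic plane, and $\pf{a_1,\dots,a_m}$ is the Pfister form $\la 1,-a_1\ra\otimes\dots\otimes\la 1,-a_m\ra$. The norm form of a quaternion algebra $Q$ is denoted by $n_Q$, and hermitian forms over $Q$ are taken with respect to the canonical involution. A subscript $F$ indicates extension of scalars to $F$. For standard facts on quadratic and hermitian forms we refer to \cite{La05} and \cite{Sc85}.

A symmetric element $s$ of a central simple algebra of degree $2n$ with symplectic involution has a Pfaffian characteristic polynomial $P_s$. This polynomial is monic of degree $n$, its square is the reduced characteristic polynomial of $s$, and $P_s(s)=0$ \cite[\S 2.A]{KMRT}.

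From now on, $D$ is a central simple $K$-algebra of degree $4$ with a symplectic involution $\sigma$, and $S$ is the $6$-dimensional space of symmetric elements of $D$. For $u\in S$ we write $P_u=X^2-{\rm Trp}(u)X+N(u)$ and $\bar u={\rm Trp}(u)-u$. Then
$$
u\bar u=\bar uu=N(u),\qquad N(u)^2=\Nrd(u),
$$
and $N$ is a quadratic form on $S$ with polar form $u\bar v+v\bar u$. If $D=(a,a')\otimes(b,b')$, then $N$ is similar to the Albert form
\begin{equation}\label{e:albert}
\la a,\,a',\,-aa',\,-b,\,-b',\,bb'\ra
\end{equation}
(see \cite[\S 16]{KMRT}).

For invertible $u_1,\dots,u_r\in S$, the symbol $\la u_1,\dots,u_r\ra$ stands for the hermitian form $\sum\sigma(x_i)u_iy_i$ on $D^r$. The isometry group $\U(h)$ of such a form $h$ is simply connected of type $C_{2r}$. Two such groups $\U(h)$ and $\U(h')$ are $K$-isomorphic if and only if $h'\cong\mu h$ for some $\mu\in K^*$ \cite[(4.2), (26.14)]{KMRT}.

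Let $F/K$ be a field extension. We call $c\in F^*$ \emph{admissible} if $\HH\perp\la -c\ra$ is a subform of $N_F$. Admissibility is preserved by field extensions. An element of a finite product of such fields is admissible if all its components are. We first describe the admissible elements.

\begin{lemma}\label{l:adm}
Assume that $D_F$ is not a division algebra, and write $D_F=\M_2(Q)$ for a quaternion $F$-algebra $Q$. Then $F$ contains admissible elements. For any admissible $c$:

(1) $N_F\cong\HH\perp\la -c\ra\otimes n_Q$;

(2) if $h$ is a hermitian form over $(D_F,\sigma)$, then the isometry class of $ch$ does not depend on $c$;

(3) if $u\in S_F$ is invertible, then $\la u\ra$ corresponds under Morita equivalence to a scalar multiple of the hermitian form $\la 1,cN(u)\ra$ over $Q$.
\end{lemma}

\noindent{\it Proof}.
Let $\sigma_0$ be the conjugate transpose on $\M_2(Q)$. It is symplectic, so $\sigma(x)=u_0^{-1}\sigma_0(x)u_0$ for some invertible hermitian matrix $u_0$. The map $u\mapsto u_0u$ identifies $S_F$ with the space of hermitian matrices. Under Morita equivalence, $\la u\ra$ corresponds to the binary form over $Q$ with matrix $u_0u$.

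For a hermitian matrix with diagonal entries $\alpha,\beta\in F$ and off-diagonal entry $z\in Q$, put $\delta=\alpha\beta-n_Q(z)$. The square of $\delta$ is the reduced norm. Hence the polynomials $N(u)$ and $\delta(u_0u)$ have proportional squares, and evaluation at $u=1$ gives
$$
N(u)=c_0\,\delta(u_0u),\qquad c_0=\delta(u_0)^{-1}.
$$
Thus $N_F\cong\HH\perp\la -c_0\ra\otimes n_Q$. By Witt cancellation, the admissible elements form the coset $c_0\Nrd(Q^*)$, and (1) follows.

A hermitian form over $Q$ has a diagonalization with entries in $F$, so multiplying it by an element of $\Nrd(Q^*)$ does not change its isometry class. This gives (2). Finally, a binary hermitian form over $Q$ is isometric to a scalar multiple of $\la 1,\delta\ra$, where $\delta$ is computed from its matrix. This gives (3).
\qed

\medskip

Now let $F/K$ be any field extension and $h$ a hermitian form on $V=D_F^r$. Put $n=2r$. The algebra ${\rm End}_{D_F}(V)$ has degree $2n$, and the involution adjoint to $h$ is symplectic. We call a self-adjoint endomorphism $s$ of $V$ \emph{simple} if $P_s$ has no multiple roots.

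Let $s$ be simple. Then $L=F[s]\cong F[X]/(P_s)$ is a product of separable field extensions $L_j$ of $F$, and $V$ is the orthogonal sum of the corresponding $D_{L_j}$-modules $V_j$. Every root of the reduced characteristic polynomial of $s$ has multiplicity $2$, so $\dim_{L_j}V_j=8$. Therefore $D_{L_j}$ is not a division algebra, and $L$ contains an admissible element $c=(c_j)$.

Since $L_j$ acts on $V_j$ by self-adjoint operators, we have $h|_{V_j}=\Tr_{L_j/F}\circ h_j$ for a unique hermitian form $h_j$ over $(D_{L_j},\sigma)$. Define
$$
h_c(x,y):=h(x,cy),\qquad\text{so that}\qquad h_c=\ \perp_j\ \Tr_{L_j/F}\circ(c_jh_j).
$$
By Lemma \ref{l:adm}(2), the isometry class of $h_c$ does not depend on the admissible element $c\in L$. We denote this class by $h^s$.

\begin{lemma}\label{l:rank1}
Let $u\in S_F$ be invertible.

(1) If $v\in S_F$ is orthogonal to $u$ and $N(v)\ne0$, then $\la -N(v)u\ra\cong\la\bar u\ra$.

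(2) The form $\la u\ra$ has a simple self-adjoint endomorphism $s$ with $\la u\ra^s=\la\bar u\ra$.

(3) If $D_F$ is not a division algebra and $c\in F^*$ is admissible, then $\la\bar u\ra\cong c\la u\ra$.
\end{lemma}

\noindent{\it Proof}.
(1) Since $u\bar v+v\bar u=0$, we have
$$
\sigma(v)\,\bar u\,v=v\bar uv=-u\bar vv=-N(v)u.
$$

(2) Extend $u$ to an orthogonal basis $u,w,v,\dots$ of $S_F$, and let $s$ be left multiplication by $u^{-1}w$. This operator is self-adjoint. Comparing reduced norms, we find
$$
P_s=N(Xu-w)/N(u)=X^2+N(w)/N(u).
$$
Thus $s$ is simple, and the plane spanned by $u$ and $w$ is hyperbolic over each factor of $L=F[s]$. As $v$ is orthogonal to this plane, the scalar $-N(v)$ is admissible in $L$. Now apply (1).

(3) The element $c$ stays admissible in $L$, so $\la u\ra^s$ is also represented by $c\la u\ra$.
\qed

\medskip

The following proposition is the main step.

\begin{proposition}\label{p:indep}
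If $F$ is infinite, then $h^s$ does not depend on the simple self-adjoint endomorphism $s$.
\end{proposition}

\noindent{\it Proof}.
We join two simple endomorphisms $s_0$ and $s_1$ by a line and show that the construction gives a non-degenerate family of forms over this line.

Over an algebraic closure $\overline F$, Morita equivalence turns $(V,h)$ into a symplectic space of dimension $2n$. The affine space of self-adjoint endomorphisms becomes the space of alternating matrices of size $2n$. In particular, all eigenspaces in the symplectic space have even dimension. Let $Z$ be the set of self-adjoint endomorphisms with an eigenspace of dimension at least $4$. The alternating matrices of corank at least $4$ form a subvariety of codimension $6$, so $Z$ has codimension at least $5$.

Simple endomorphisms do not lie in $Z$, and the union of the lines joining $s_0$ or $s_1$ to a point of $Z$ is not Zariski dense. Since $F$ is infinite, there is a simple $s_2$ defined over $F$ outside this union. It suffices to compare $s_0$ and $s_1$ with $s_2$. We may therefore assume that the line
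$$
s(t)=(1-t)s_0+ts_1
$$
does not meet $Z$ over $\overline F$.

Put $R=F[t]$ and $B=R[X]/(P_{s(t)})$. The ring $B$ is finite and free over $R$, and it acts on $V\otimes_FR$ by self-adjoint endomorphisms, with $X$ acting as $s(t)$. The endomorphism $s(t)$ is simple over $F(t)$. Fix an admissible element $c$ of $L=B\otimes_RF(t)$.

Let $\kappa$ be the residue field of a maximal ideal of $B$, and let $t_0,\theta\in\kappa$ be the images of $t$ and $X$. As $s(t_0)\notin Z$, the kernel of $s(t_0)-\theta$ on $V\otimes_F\kappa$ is a $D_\kappa$-module of dimension $8$ over $\kappa$. Hence $D_\kappa$ is not a division algebra, and $N_\kappa$ is isotropic by Lemma \ref{l:adm}.

For a maximal ideal $p$ of $R$, let $R_p$ be the completion of $R$ at $p$, let $F_p$ be its field of fractions, and put $B_p=B\otimes_RR_p$. The ring $B_p$ is a product of complete local rings, and we have just seen that $N$ is isotropic over their residue fields. By Hensel's lemma, $N\otimes B_p$ has an orthogonal summand
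$$
\HH\perp\la -c_p\ra,\qquad c_p\in B_p^*.
$$
This has three consequences.
\begin{itemize}
\item[(a)] The form $h_{c_p}$ is unimodular on $V\otimes_FR_p$, because $c_p$ is a unit.
\item[(b)] The element $c_p$ is admissible in $L\otimes_{F(t)}F_p$. Hence $h_c\cong h_{c_p}$ over $F_p$.
\item[(c)] For $p=(t-i)$ with $i\in\{0,1\}$, the image of $c_p$ in $B/pB=F[s_i]$ is admissible. Hence the reduction of $h_{c_p}$ modulo $p$ represents $h^{s_i}$.
\end{itemize}

By (a) and (b), the space $(V\otimes_FF_p,h_c)$ contains a unimodular $D_F\otimes_FR_p$-lattice $\Lambda_p$ isometric to $(V\otimes_FR_p,h_{c_p})$. We use this lattice for $p=(t)$, for $p=(t-1)$, and for the finitely many $p$ such that $c\notin B_p^*$. For all other $p$ we put $\Lambda_p=V\otimes_FR_p$, which is then unimodular for $h_c$. There is a unique $R$-lattice $\Lambda\subset V\otimes_FF(t)$ with completions $\Lambda_p$. It is a $D_F[t]$-module, and $h_c$ is a unimodular hermitian form on it.

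Over a separable closure $F^{sep}$, both $(V\otimes_FR,h)$ and $(\Lambda,h_c)$ correspond to unimodular alternating forms of rank $2n$ over the principal ideal domain $F^{sep}[t]$. So they become isometric there. Thus the isometries between them form a $\U(h)$-torsor over ${\mathbb A}^1_F$ which is trivial over ${\mathbb A}^1_{F^{sep}}$. The theorem of Raghunathan and Ramanathan \cite[Th. 1.1]{RR84} states that such a torsor under a connected reductive $F$-group is pulled back from ${\rm Spec}\,F$. Therefore the fibers of $(\Lambda,h_c)$ at $t=0$ and $t=1$ are isometric. By (c), this means that $h^{s_0}=h^{s_1}$.
\qed

\begin{theorem}\label{t:tori}
Let $u_1,\dots,u_r\in S$ be invertible, and put
$$
h=\la u_1,\dots,u_r\ra,\qquad h^*=\la\bar u_1,\dots,\bar u_r\ra.
$$
For every field extension $F/K$, each maximal $F$-torus of $\U(h)_F$ is conjugate by an element of $\GL_r(D_F)$ to a maximal $F$-torus of $\U(h^*)_F$, and conversely. In particular, the class of $\U(h^*)$ belongs to $\gen_m(\U(h))$.
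\end{theorem}

\noindent{\it Proof}.
If $F$ is finite, then $D_F$ is split and $h_F\cong h^*_F$. Assume that $F$ is infinite.

For each $i$, choose an endomorphism $s_i$ of $\la u_i\ra_F$ as in Lemma \ref{l:rank1}(2). Adding a scalar to $s_i$ does not change $F[s_i]$, so we may assume that the polynomials $P_{s_i}$ are pairwise coprime. Then $s'=s_1\oplus\dots\oplus s_r$ is simple and $F[s']=\prod F[s_i]$. Hence $(h_F)^{s'}=h^*_F$. By Proposition \ref{p:indep}, we get $(h_F)^s=h_F^*$ for every simple $s$.

Let $T$ be a maximal $F$-torus of $\U(h)_F$. Its Lie algebra contains an element $y$ defined over $F$ whose $2n$ eigenvalues $\pm\theta_1,\dots,\pm\theta_n$ are distinct. Then $s=y^2$ is self-adjoint and simple, and it commutes with $T$. Let $c\in F[s]$ be admissible. The torus $T$ preserves $h_F$ and commutes with $c$, so it preserves $(h_F)_c$. Since $(h_F)_c\cong h_F^*$, a conjugate of $T$ lies in $\U(h^*)_F$. This conjugate has dimension $n$ and is therefore a maximal torus.

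The converse follows by symmetry, because $\bar{\bar u}=u$.
\qed

\begin{remark}
If $D$ is not a division algebra, then $h^*$ is similar to $h$ by Lemma \ref{l:rank1}(3). If $D$ is a division algebra and $r\le5$, then some non-zero $v\in S$ is orthogonal to all the $u_i$. We have $N(v)\neq0$, so $h^*\cong -N(v)h$ by Lemma \ref{l:rank1}(1). Thus the construction can give non-isomorphic groups only for $r\ge6$.
\end{remark}

We now give two examples in which $h^*$ is not similar to $h$.

\begin{proposition}\label{p:real}
Let $K=\Q(x,y)$, $f=x^3-3x+1$ and
$$
D=(x-1,\,f)\otimes_K(-x,\,y),
$$
with any symplectic involution. Let $u_1,\dots,u_6$ be an orthogonal basis of $(S,N)$. For $r\ge6$, put $u_7=\dots=u_r=u_1$ and $h=\la u_1,\dots,u_r\ra$. Then $h^*$ is not similar to $h$.
\end{proposition}

\noindent{\it Proof}.
Write $N\cong\rho q$, where $\rho\in K^*$ and $q$ is the form \eqref{e:albert} for the given presentation of $D$. Suppose that $h^*\cong\mu h$ with $\mu\in K^*$.

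Consider an ordering of $K$ at which $q$ has signature $\pm4$, and let $F$ be the corresponding real closure. Then $D_F=\M_2(Q)$ with $Q=(-1,-1)$. Let $c\in F^*$ be admissible. By Lemma \ref{l:adm}(1), $N_F\cong\HH\perp\la -c,-c,-c,-c\ra$. So exactly one of $N(u_1),\dots,N(u_6)$ has the sign of $c$. By Lemma \ref{l:adm}(3), exactly one of the forms $\la u_1\ra,\dots,\la u_6\ra$ has non-zero signature over $F$. Hence $h_F$ has non-zero signature. By Lemma \ref{l:rank1}(3) we have $\mu h_F\cong ch_F$, and so $\mu$ and $c$ have the same sign. We conclude:
\begin{equation}\label{e:sign}
\text{$-\rho\mu$ has the sign of the signature of $q$ whenever the latter is $\pm4$.}
\end{equation}

The polynomial $f$ is irreducible, and its roots satisfy $r_1<0<r_2<1<r_3$. Embed $K$ in $k((f))((y))$, where $k=\Q[x]/(f)$. An ordering of this field is given by a triple $(i,\xi,\eta)$. Here $i$ specifies the real embedding of $k$ attached to $r_i$, and $\xi$ and $\eta$ are the signs of $f$ and $y$.

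The signature of $q$ is $-4$ if the first factor of $D$ is non-split at the ordering and the second is split. It is $4$ in the opposite case. This gives the following values:
$$
\begin{array}{c|cc|cc|cc}
\text{ordering}&(1,-,+)&(1,-,-)&(2,-,+)&(2,+,-)&(3,+,-)&(3,-,-)\\ \hline
\text{signature}&-4&-4&-4&4&4&4
\end{array}
$$
Modulo squares in $k((f))((y))$, we have $-\rho\mu=gf^ly^m$ with $g\in k^*$ and $l,m\in\Z$. By \eqref{e:sign}, the first two columns show that $m$ is even, and the last two show that $l$ is even. The middle two show that $l+m$ is odd, a contradiction.
\qed

\medskip

The second example makes no use of orderings.

\begin{proposition}\label{p:generic}
Let $k_0$ be a field, let $r\ge6$, and let
$$
K=k_0(a,b,t,x,y,z_1,\dots,z_r)
$$
be a rational function field. Then for $D=(a,x)\otimes_K(b,y)$, with a suitable symplectic involution, there is a form $h=\la u_1,\dots,u_r\ra$ such that $h^*$ is not similar to $h$.
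\end{proposition}

\noindent{\it Proof}.
Put $k=k_0(a,b,t)$ and $K_1=k(x,y)$. The algebra $D$ is defined over $K_1$, and we choose $\sigma$ over $K_1$. Set
$$
(a_1,a_2,a_3)=(a,b,ab),\qquad (x_1,x_2,x_3)=(x,-y,a).
$$
By \eqref{e:albert}, there is $\rho\in K_1^*$ such that, over $K_1$,
$$
N\cong\rho x_1\pf{a_1}\perp\rho x_2\pf{a_2}\perp\rho x_3\pf{a_3}.
$$
Let $v:K_1^*\to(\Z/2)^2$ be induced by the valuation of $k((x))((y))$. The values $v(x_1)$, $v(x_2)$, $v(x_3)$ are distinct. By Springer's theorem $N$ is anisotropic over $K_1$, so $D$ is a division algebra over $K_1$ by Lemma \ref{l:adm}.

For $j=1,2,3$, choose symmetric elements $e_j,e_j'$ over $K_1$ with
$$
N(e_j)=\rho x_j,\qquad N(e_j')=\rho x_j(t^2-a_j).
$$
Let $w_1,\dots,w_r$ be a list of these six elements in which each occurs at least once. Put $h=\la z_1w_1,\dots,z_rw_r\ra$, so that $h^*=\la z_1\bar w_1,\dots,z_r\bar w_r\ra$.

Suppose that $h^*\cong\mu h$, and extend scalars to $K_1((z_1))\cdots((z_r))$. There $\mu=\mu_1z^\nu$ modulo squares, with $\mu_1\in K_1^*$ and $\nu\in(\Z/2)^r$. By Springer's theorem for hermitian forms \cite{Lar06}, the Witt class of a form $\perp_\lambda z^\lambda h_\lambda$, with $\lambda\in(\Z/2)^r$ and $h_\lambda$ defined over $K_1$, determines the Witt classes of all the $h_\lambda$. The rank one forms $\la w_i\ra$ and $\la\bar w_i\ra$ are anisotropic. Hence translation by $\nu$ preserves the standard basis of $(\Z/2)^r$, which forces $\nu=0$ because $r\ge3$. It follows that, over $K_1$,
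\begin{equation}\label{e:mu}
\mu_1\la w\ra\cong\la\bar w\ra\qquad\text{for all }w\in\{e_1,e_1',e_2,e_2',e_3,e_3'\}.
\end{equation}

Let $\{j,l,m\}=\{1,2,3\}$ and $F=K_1(\sqrt{a_j})$. Then
$$
N_F\cong\HH\perp\rho x_l\pf{a_l,-x_lx_m}.
$$
So $D_F$ is not a division algebra, and in Lemma \ref{l:adm} we have $n_Q\cong\pf{a_l,-x_lx_m}$ and may take $c=-\rho x_l$. By \eqref{e:mu} and Lemma \ref{l:rank1}(3), the element $\mu_1c$ is a similarity factor of $\la w\ra_F$. By Lemma \ref{l:adm}(3), it is then a similarity factor of the quadratic form $n_Q\otimes\la 1,cN(w)\ra$. Thus
$$
\pf{\mu_1c}\otimes n_Q\otimes\la 1,cN(w)\ra=0
$$
in the Witt ring of $F$. Subtracting the equalities for $w=e_j$ and $w=e_j'$, we find that
\begin{equation}\label{e:pf}
\pf{a_l,\ t^2-a_j}\otimes\pf{-x_lx_m,\ \mu_1c}
\end{equation}
is hyperbolic over $F$.

The first factor of \eqref{e:pf} is anisotropic over $k(\sqrt{a_j})$. Indeed, $t^2-a_j$ is a uniformizer at the place $t=\sqrt{a_j}$, and $a_l$ is not a square in the residue field. If $v(x_lx_m)$ and $v(\mu_1c)$ were linearly independent, then \eqref{e:pf} would be anisotropic over $k(\sqrt{a_j})((x))((y))$ by Springer's theorem. Since $v(x_lx_m)\ne0$, we obtain $v(\mu_1c)\in\{0,v(x_lx_m)\}$, that is,
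$$
v(\rho\mu_1)\in\{v(x_l),v(x_m)\}.
$$
This holds for all three pairs $\{l,m\}$, which is impossible because the three values $v(x_i)$ are distinct.
\qed

\medskip

For odd $n$ the situation is different. The proof of the next statement adapts Izhboldin's argument \cite{Iz98} for quadratic forms of odd dimension.

\begin{proposition}\label{p:odd}
If $G$ is a simply connected $K$-group of type $C_n$ and $n$ is odd, then $\gen_m(G)$ is trivial.
\end{proposition}

\noindent{\it Proof}.
Let $G'$ represent a class in $\gen_m(G)$. Then $G_F$ and $G'_F$ have the same $F$-rank for all $F/K$. As $n$ is odd, $G$ and $G'$ are the isometry groups of hermitian forms $h$ and $h'$ of rank $n$ over quaternion algebras $Q$ and $Q'$. The group $G_F$ is split exactly when $Q_F$ is split, and similarly for $G'$. So $Q$ and $Q'$ have the same splitting fields, and we may assume that $Q=Q'$.

The quadratic trace forms of $h$ and $h'$ are $q=n_Q\otimes\phi$ and $q'=n_Q\otimes\phi'$, where $\phi$ and $\phi'$ have dimension $n$. By Jacobson's theorem \cite[Ch. 10, \S1]{Sc85}, it suffices to show that $q\cong q'$ after rescaling $h'$. The same theorem and the equality of ranks show that $q_F$ and $q'_F$ have the same Witt index for all $F$. Rescale $h'$ so that $\det\phi=\det\phi'$. Then $\psi=q\perp-q'$ lies in $I^4K$, where $IK$ is the fundamental ideal of the Witt ring.

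Assume that $\psi$ is not hyperbolic. By generic splitting theory, there is an extension $F/K$ over which $\psi$ is Witt equivalent to $a\pi$, with $a\in F^*$ and $\pi$ an anisotropic Pfister form. Among such fields, choose one for which the anisotropic part $q_0$ of $q_F$ has the least dimension. Let $q_0'$ be the anisotropic part of $q'_F$.

The algebra $Q_F$ is not split, since $n_Q$ divides $\psi$. Hence $\dim q_0=\dim q_0'=4l$ with $l$ odd. Write $\dim\pi=2^m$. Then $2^m\le8l$, and $m\ge4$ by the Arason--Pfister Hauptsatz. As $l$ is odd, it follows that $2^m<8l$.

By the choice of $F$, the form $\pi$ becomes hyperbolic over $F(q_0)$ and over $F(q_0')$. The Cassels--Pfister subform theorem gives
$$
b\pi\cong q_0\perp\tau,\qquad b'\pi\cong q_0'\perp\tau'
$$
with $b,b'\in F^*$ and $\dim\tau=\dim\tau'=2^m-4l<2^{m-1}$. In the Witt ring, $\tau'-\tau=\la b',-b,a\ra\otimes\pi$ lies in $I^mF$. By the Hauptsatz, it is zero. But then $a\pi=\la b,-b'\ra\otimes\pi$ lies in $I^{m+1}F$, which contradicts the Hauptsatz.
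\qed

\medskip

We can now state the result in terms of algebraic groups.

\begin{corollary}\label{c:main}
(1) Let $n\ge12$ be even. Let $K$ be either $\Q(x,y)$ or the field of rational functions in $n/2+5$ variables over an arbitrary field of characteristic $\ne2$. Then there are two non-isomorphic simply connected $K$-groups $G$ and $G^*$ of type $C_n$ which have the same maximal tori over every field extension of $K$. Moreover, $\gen_E(G_E)$ is non-trivial for every purely transcendental extension $E/K$.

(2) Let $n$ be odd. Then a simply connected group of type $C_n$ over a field of characteristic $\ne 2$ is determined, among its forms, by its maximal tori over all field extensions.
\end{corollary}

\noindent{\it Proof}.
For (1), take $r=n/2$, $G=\U(h)$ and $G^*=\U(h^*)$, with $h$ as in Proposition \ref{p:real} or Proposition \ref{p:generic}. These groups are not isomorphic, and they have the same maximal tori over all extensions by Theorem \ref{t:tori}. Since $K$ is infinite, an isomorphism between them over a purely transcendental extension would specialize to an isomorphism over $K$. So $G_E$ and $G^*_E$ give distinct elements of $\gen_E(G_E)$. Part (2) is Proposition \ref{p:odd}.
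\qed

\end{document}
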